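\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\newcommand{\Db}{\mathbf{D}^{\mathrm b}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sfR}{\mathsf R}
\newcommand{\ta}{\mathsf a}
\newcommand{\tb}{\mathsf b}
\newcommand{\tc}{\mathsf c}
\newcommand{\td}{\mathsf d}

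\begin{document}

\title[A strong exceptional collection on $\mathrm F_4/\mathrm P_4$ over $\bZ$]{A strong exceptional collection on the coadjoint Grassmannian of type~F over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, Belmans, Kuznetsov and Smirnov found a full exceptional collection of vector bundles on the coadjoint Grassmannian~$\mathrm F_4/\mathrm P_4$. Their collection is no longer exceptional in characteristic~$2$. We construct~$24$ equivariant vector bundles that form a full \emph{strong} exceptional collection over the integers, and hence over every field. The collection defines a Lefschetz decomposition, whose residual category is of type~$\mathrm A_2$ in all characteristics.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kapranov~\cite{Ka}, every generalized Grassmannian~$G/P$ has been expected to carry a full exceptional collection. The strongest form of the conjecture asks for a strong collection of vector bundles, see the survey~\cite{Fo}. Samokhin and van der Kallen~\cite{SK} proved that full exceptional collections exist on all~$G/P$, even over~$\bZ$, and twisted forms are treated in~\cite{AS}. The objects in these papers are defined as complexes, so their results do not provide vector bundles or strongness.

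Explicit collections of bundles have mostly been studied in characteristic zero. For classical groups see~\cite{KP,GN}. For exceptional groups there is the full strong collection on the Cayley plane due to Manivel and Faenzi~\cite{Ma,FM}, the collection on the coadjoint Grassmannian
\[
Y=\mathrm F_4/\mathrm P_4
\]
deduced from it by Belmans, Kuznetsov and Smirnov~\cite[Theorem~1.1]{BKS}, and Smirnov's collection on~$\mathrm F_4/\mathrm P_1$~\cite{Sm}. Reduction modulo small primes is delicate already for ordinary Grassmannians, where Kapranov's collection loses its strongness~\cite{BLV,Ef}.

Our main result removes the hypothesis on the base from the theorem of~\cite{BKS} and adds strongness to its conclusion. It thus establishes the strongest form of the conjecture for~$Y$ over~$\bZ$.

\begin{theorem}\label{thm:main}
There are $24$ equivariant vector bundles on the split coadjoint Grassmannian~$Y_\bZ$ of type~$\mathrm F_4$ that form a full strong exceptional collection in~$\Db(Y_A)$ for every noetherian ring~$A$. They also give a full strong exceptional collection on the twist of~$Y$ by any $\mathrm F_4$-torsor over any field.
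\end{theorem}

To describe the bundles, recall that $Y$ is a hyperplane section of the Cayley plane~$X$. The collection of~\cite{BKS} consists of twists of~$\cO$ and of two bundles~$\cS$ and~$\cS_2$ of ranks~$10$ and~$54$, restricted from~$X$. In characteristic~$2$ it is not exceptional, whichever of the two standard integral forms of~$\cS_2$ one takes (Remark~\ref{rem:two}). We use instead the bundles~$\cQ$ and~$\cF$, of ranks~$17$ and~$162$, defined by exact sequences
\begin{gather}
0\to\cS^\vee\to V^\vee\otimes\cO\to\cQ\to0,\label{eq:Q}\\
0\to\cF\to W\otimes\cO\to V\otimes\cS\to\cS_2\to0,\label{eq:F}
\end{gather}
where $\dim V=27$ and $\dim W=378$. In characteristic zero, \eqref{eq:F} is one half of a complex of Faenzi and Manivel, and $\cF$ is the bundle~$F_0$ of~\cite[\S3.2]{BKS}. Our collection is
\begin{equation}\label{eq:collection}
\bigl(\cF,\cO,\cQ;\ \ \cF(1),\cO(1),\cQ(1);\ \ \cO(2),\cQ(2);\ \ \dots;\ \ \cO(10),\cQ(10)\bigr).
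\end{equation}

Its eleven blocks form a Lefschetz decomposition with smallest block~$\cB=\langle\cO,\cQ\rangle$. Our second result extends the description of the residual category in~\cite{BKS} to all characteristics.

\begin{theorem}\label{thm:residual}
Over any field, the residual category $\langle\cB,\cB(1),\dots,\cB(10)\rangle^\perp\subset\Db(Y)$ is equivalent to the derived category of the quiver~$\mathrm A_2$.
\end{theorem}

The proofs in~\cite{FM,BKS} depend on complete reducibility and on the Borel--Weil--Bott theorem, so we proceed differently. The bundles~$\cO$, $\cS$ and~$\cF$ are Radon transforms of simple objects on the dual Cayley plane. This reduces the required $\Ext$-computations to a few weights on an eight-dimensional quadric, together with one application of Frobenius splitting in the manner of Ramanathan~\cite{Ra}. For fullness we use a criterion (Proposition~\ref{prop:generators}) that comes from Steinberg's basis~\cite{St} and the induction on weights in~\cite{An,SK}. On~$Y$ it requires eight tensor products. We do not use fullness in characteristic zero, nor any computer calculation.

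We do not settle the conjecture for the two remaining Grassmannians~$\mathrm F_4/\mathrm P_2$ and~$\mathrm F_4/\mathrm P_3$ of this type.

Section~\ref{sec:general} contains the tools that apply to any group. In~\S\ref{sec:cayley} we construct the bundles on the Cayley plane and compute their $\Ext$-groups. In~\S\ref{sec:f4} we pass to~$Y$, prove fullness, and deduce both theorems. The computation on the quadric is in Appendix~\ref{app}.

\medskip
\textbf{Conventions.}
Until~\S\ref{ss:proofs} the base is an algebraically closed field~$\Bbbk$ of arbitrary characteristic. Functors are derived, and Dynkin diagrams are numbered as in Bourbaki. An exceptional collection is \emph{strong} if $\Ext^i$ between any two of its members vanishes for~$i\ne0$. Over a ring~$A$, a collection~$(E_i)$ is full and exceptional if the functors~$-\otimes E_i$ embed~$\Db(A)$ as the components of a semiorthogonal decomposition.

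\section{Equivariant bundles in arbitrary characteristic}\label{sec:general}

Let $G$ be a simply connected semisimple group, $B$ the Borel subgroup with negative roots, $P\supset B$ a parabolic subgroup with Levi subgroup~$L$, and $\pi\colon G/B\to G/P$ the projection. For an $L$-dominant weight~$\lambda$ we put $\cU^\lambda=\pi_*\cO(\lambda)$. This is the bundle associated with the induced module~$\nabla_L(\lambda)$. We fix a Weyl-invariant Euclidean norm on weights and write~$\rho=\sum\omega_i$.

\subsection{Cohomology}
We use Kempf's theorem in the following form~\cite[II.4.5, II.5.4]{Ja}:
\begin{equation}\label{eq:kempf}
\HH^{>0}(G/B,\cO(\lambda))=0\quad\text{if $\langle\lambda,\alpha^\vee\rangle\ge-1$ for all simple roots~$\alpha$.}
\end{equation}
Moreover, $\cO(\lambda)$ is acyclic whenever $\langle\lambda,\alpha^\vee\rangle=-1$ for some simple root~$\alpha$. The next two standard lemmas substitute for complete reducibility and for Bott's theorem.

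\begin{lemma}\label{lem:peel}
Let $\Lambda$ be a finite set of $L$-dominant weights, closed under passing to smaller $L$-dominant weights. If all dominant weights of an $L$-module~$N$ lie in~$\Lambda$, then the associated bundle is an iterated extension of objects~$\cU^\lambda[-i]$ with $\lambda\in\Lambda$ and~$0\le i<|\Lambda|$.
\end{lemma}

\begin{proof}
For $\lambda$ maximal in~$\Lambda$, Frobenius reciprocity gives a morphism
\begin{equation}\label{eq:peel}
N\to\nabla_L(\lambda)\otimes N_\lambda
\end{equation}
that is bijective on $\lambda$-weight spaces. The dominant weights of its kernel and cokernel lie in~$\Lambda\setminus\{\lambda\}$, so induction applies.
\end{proof}

\begin{lemma}\label{lem:reflect}
Let $\lambda$ be any weight.
\begin{enumerate}
\item The object $\pi_*\cO(\lambda)$ lies in the triangulated category generated by the bundles~$\cU^\mu$ with~$|\mu+\rho|\le|\lambda+\rho|$.
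\item If $|\lambda+\rho|<|\rho|$, then $\cO(\lambda)$ is acyclic. If $\lambda+\rho=w\rho$, then $\HH^\bullet(\cO(\lambda))=\Bbbk[-\ell(w)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is Demazure's argument~\cite{De}. Let $\alpha$ be a simple root such that the integer $n=-\langle\lambda+\rho,\alpha^\vee\rangle$ is nonnegative, and let $\pi_\alpha$ be the corresponding $\mathbb P^1$-fibration of~$G/B$. Then
\begin{equation}\label{eq:reflect}
\pi_\alpha^*\pi_{\alpha*}\cO(\lambda)[1]\quad\text{is a bundle with factors}\quad\cO(\lambda+j\alpha),\quad1\le j\le n.
\end{equation}
For $j<n$ the vector $\lambda+j\alpha+\rho$ is shorter than~$\lambda+\rho$, and for $j=n$ it equals~$s_\alpha(\lambda+\rho)$. If $\lambda$ is not $L$-dominant, we can choose $\alpha$ to be a root of~$L$. So~(1) follows by induction, first on~$|\lambda+\rho|$ and then on the number of positive roots pairing negatively with~$\lambda+\rho$.

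For $P=G$, part~(1) gives the first claim of~(2), because $|\mu+\rho|\ge|\rho|$ for dominant~$\mu$. The second claim follows from the first and~\eqref{eq:reflect} by induction on~$\ell(w)$.
\end{proof}

\subsection{Generators}
The following criterion is a variant of the generation theorem of~\cite{SK}, which categorifies~\cite{An}. We include its short proof.

\begin{proposition}\label{prop:generators}
The thick subcategory generated by~$\cO$ and the bundles~$\cU^\lambda$ with
\[
|\lambda+\rho|\le\max_i|\rho-\omega_i|
\]
is the whole of~$\Db(G/P)$.
\end{proposition}

\begin{proof}
Since $\pi_*$ is essentially surjective, Lemma~\ref{lem:reflect}(1) reduces us to the case~$P=B$, where it suffices to generate all line bundles. Fix $\epsilon>0$ with $\epsilon\langle\rho,\beta^\vee\rangle<1$ for all roots~$\beta$, and put $\tilde\lambda=\lambda+(1-\epsilon)\rho$. This vector has a non-integral pairing with every coroot. Write $\tilde\lambda=w(\sum b_i\omega_i)$ with all~$b_i>0$. We argue by induction on~$|\tilde\lambda|$.

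Suppose that $b_i>1$ for some~$i$, and put $\mu=\lambda-w\omega_i$. Then $\tilde\mu$ lies in the same open chamber as~$\tilde\lambda$, and~$|\tilde\mu|<|\tilde\lambda|$. The bundle $\nabla_G(\omega_i)\otimes\cO(\mu)$ is filtered by the line bundles~$\cO(\mu+\eta)$, where $\eta$ runs over the weights of~$\nabla_G(\omega_i)$. The weight $\eta=w\omega_i$ occurs once and gives~$\cO(\lambda)$. Every other weight satisfies $|\eta|\le|\omega_i|$ and $(\tilde\mu,\eta)<(\tilde\mu,w\omega_i)$, so $|\tilde\mu+\eta|<|\tilde\lambda|$. Thus $\cO(\lambda)$ is generated by earlier line bundles.

Otherwise all $b_i<1$. Then the $i$-th coordinate of~$w^{-1}(\lambda+\rho)$ is~$1$ if $w\alpha_i>0$, and~$0$ if~$w\alpha_i<0$. For $w=1$ this means~$\lambda=0$. For $w\ne1$ some coordinate vanishes, and so $|\lambda+\rho|\le|\rho-\omega_i|$ for some~$i$.
\end{proof}

\section{The Cayley plane}\label{sec:cayley}

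Now let $G$ be of type~$\mathrm E_6$. Consider the Cayley plane, its dual, and their incidence variety:
\[
X=G/P_1\ \xleftarrow{\ p\ }\ I=G/(P_1\cap P_6)\ \xrightarrow{\ q\ }\ X'=G/P_6.
\]
The fibres of~$p$ and~$q$ are eight-dimensional quadrics. We have $\dim X=16$ and~$\omega_X=\cO(-12)$, and likewise for~$X'$. The Radon transforms $\sfR=p_*q^*$ and $\sfR'=q_*p^*$ satisfy
\begin{equation}\label{eq:radon}
\HH^\bullet(X,E\otimes\sfR E')\cong\HH^\bullet(X',\sfR'E\otimes E')
\end{equation}
by the projection formula.

\subsection{Vector bundles on $X$}
Put
\[
\cS=\sfR(\cO(1))=\cU^{\omega_6},\qquad\cS_2=\sfR(\cO(2))=\cU^{2\omega_6},\qquad V=\HH^0(X',\cO(1))=\HH^0(X,\cS).
\]
The module~$V$ is minuscule. Hence in every characteristic $\cS^\vee\cong\cS(-1)$, and $V\otimes\cO_X$ has a filtration with factors~$\cO(-1)$, $\cU^{\omega_2}(-1)$ and~$\cS$. We define~$\cQ$ by~\eqref{eq:Q}.

The multiplication $V\otimes V\to\HH^0(X',\cO(2))$ is surjective~\cite[\S3.1]{BK}; let $W$ be its kernel. Since $W$ contains the Koszul relations, we obtain an exact sequence of bundles on~$X'$
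\begin{equation}\label{eq:psi}
0\to\Psi\to W\otimes\cO\to V\otimes\cO(1)\to\cO(2)\to0,
\end{equation}
which defines~$\Psi$. It shows that
\begin{equation}\label{eq:hpsi}
\HH^\bullet(\Psi)=\HH^\bullet(\Psi(-1))=0,\qquad\HH^\bullet(\Psi(-2))=\Bbbk[-2].
\end{equation}
Put $\cF=\sfR\Psi$. A priori this is the complex $W\otimes\cO\to V\otimes\cS\to\cS_2$ in degrees~$0,1,2$.

\begin{lemma}\label{lem:split}
We have $\HH^{>0}(X,\cU^\lambda\otimes\cF)=0$ for every $G$-dominant weight~$\lambda$. Moreover, $\cF$ is a vector bundle, and~\eqref{eq:F} is exact.
\end{lemma}

\begin{proof}
The case $\lambda=0$ is~\eqref{eq:hpsi}, so let~$\lambda\ne0$. Everything is defined over~$\bZ$, and by semicontinuity we may assume that the characteristic is positive.

Let $M$ be the partial flag variety on which $\cO(\lambda)$ is ample. Put $\tilde Z=G/B\times_XI\subset G/B\times X'$, and let $Z$ be its image in~$M\times X'$. Locally over~$X'$, the map $\tilde Z\to Z$ is the projection of a Schubert variety in~$G/B$ onto its image in~$M$. Such a projection takes~$\cO$ to~$\cO$ under derived pushforward~\cite[Theorem~3.3.4]{BK}. Therefore
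\[
H_n:=\HH^\bullet(X,\cU^\lambda\otimes\sfR(\cO(n)))=\HH^\bullet(Z,\cO(\lambda)\boxtimes\cO(n)),\qquad H_0=\HH^0(M,\cO(\lambda)).
\]

The variety $(G/B)^3$ has a Frobenius splitting compatible with the preimages of all $G$-orbit closures in~$(G/B)^2$ under the projections~$\mathrm{pr}_{12}$ and~$\mathrm{pr}_{23}$~\cite[Theorem~2.3.10]{BK}. Consequently $M\times X'\times X'$ is split compatibly with
\[
Z_1=Z\times X',\qquad Z_2=M\times\Delta_{X'},\qquad Z_1\cup Z_2,\qquad Z_1\cap Z_2\cong Z.
\]
The line bundle $\cL=\cO(\lambda)\boxtimes\cO(1)\boxtimes\cO(1)$ is ample. So its tensor products with the structure sheaves and the ideal sheaves of these four subvarieties have no higher cohomology~\cite[Theorem~1.2.8]{BK}. It follows that $H_1$ and~$H_2$ sit in degree zero, and that the restriction
\[
H_1\otimes V=\HH^0(Z_1,\cL)\to\HH^0(Z_1\cap Z_2,\cL)=H_2
\]
is surjective. Its kernel is $\HH^0((\cI_{Z_2}/\cI_{Z_1\cup Z_2})\otimes\cL)$, which is a quotient of $\HH^0(\cI_{Z_2}\otimes\cL)=H_0\otimes W$. Thus the complex $H_0\otimes W\to H_1\otimes V\to H_2$, which computes~$\HH^\bullet(\cU^\lambda\otimes\cF)$, is exact in positive degrees.

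Taking $\lambda=n\omega_1$ with $n\gg0$, we see that $\cF$ has no cohomology sheaves in positive degrees. This proves the last claim.
\end{proof}

The next proposition, proved in Appendix~\ref{app}, is the computational input for this section. We put
\[
N_j=\sfR'(\cS_2^\vee(-j)).
\]

\begin{proposition}\label{prop:radon}
\leavevmode
\begin{enumerate}
\item $\sfR'\cO=\cO$, and $\sfR'(\cO(-j))=0$ for $1\le j\le7$.
\item $\sfR'\cS=V\otimes\cO$, $\sfR'(\cS^\vee)=\cO(-1)$, and $\sfR'(\cS^\vee(-j))=0$ for $1\le j\le6$.
\item $N_0=\cO(-2)$, $N_2=N_4=0$, and $N_3=\cO(-2)[-4]$.
\item The cohomology sheaves of~$N_1$ are sums of copies of~$\cO(-1)$ and vanish in degrees~$>3$. Those of~$N_5$ are sums of copies of~$\cO(-3)$.
\item $N_{-1}$ is an iterated extension of the bundles $\cU^{\omega_1}(-2)$ and~$\cU^{\omega_5}(-2)$ on~$X'$ and of shifts of~$\cO$.
\end{enumerate}
\end{proposition}

We will often use the dual of~\eqref{eq:F},
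\begin{equation}\label{eq:Fdual}
0\to\cS_2^\vee\to V^\vee\otimes\cS^\vee\to W^\vee\otimes\cO\to\cF^\vee\to0.
\end{equation}
Together with the proposition it gives
\begin{equation}\label{eq:RF}
\sfR'(\cF^\vee(-j))\cong N_j[2]\qquad\text{for $1\le j\le5$.}
\end{equation}

\subsection{Semiorthogonality}

\begin{proposition}\label{prop:semi}
Let $E,E'\in\{\cF,\cO,\cQ\}$.
\begin{enumerate}
\item The triple $(\cF,\cO,\cQ)$ is exceptional on~$X$.
\item Unless $E=E'=\cF$, we have $\Ext^\bullet_X(E(k),E')=0$ for $1\le k\le11$.
\item $\Ext^\bullet_X(\cF(k),\cF)$ vanishes for $k=1,2,4$, and equals $\Bbbk[-4]$ for~$k=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bundle~$\cQ$ is the right mutation of~$\cS^\vee$ through~$\cO$, so we may work with the triple~$(\cF,\cS^\vee,\cO)$ instead. By~\eqref{eq:radon}, for any bundle~$E$ on~$X$,
\begin{align*}
\Ext^\bullet(E,\cO)&=\HH^\bullet(\sfR'(E^\vee)),\\
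\Ext^\bullet(E,\cS^\vee)&=\HH^\bullet(\sfR'(E^\vee(-1))\otimes\cO(1)),\\
\Ext^\bullet(E,\cF)&=\HH^\bullet(\sfR'(E^\vee)\otimes\Psi).
\end{align*}
We evaluate these with Proposition~\ref{prop:radon} and~\eqref{eq:hpsi}.

The first two formulas show that $(\cS^\vee,\cO)$ is an exceptional pair, and that $\Ext^\bullet(E(k),E')=0$ for $E,E'\in\{\cS^\vee,\cO\}$ and~$1\le k\le6$. The third gives $\Ext^\bullet(E(k),\cF)=0$ for $E\in\{\cS^\vee,\cO\}$ and~$0\le k\le7$, because $\sfR'(E^\vee(-k))$ is then a trivial bundle, $\cO(-1)$, or zero. For $1\le k\le4$, equation~\eqref{eq:RF} gives
\[
\Ext^\bullet(\cF(k),\cO)=\HH^\bullet(N_k)[2]=0,\qquad\Ext^\bullet(\cF(k),\cS^\vee)=\HH^\bullet(N_{k+1}(1))[2]=0.
\]
Serre duality exchanges $\Ext^\bullet(E(k),E')$ with~$\Ext^\bullet(E'(12-k),E)$, so this proves~(2).

Finally, $\Ext^\bullet(\cF(k),\cF)=\HH^\bullet(N_k\otimes\Psi)[2]$ for~$0\le k\le4$. For $k\ge1$ this is~\eqref{eq:RF}. For $k=0$ it follows from~\eqref{eq:F} and the vanishing of~$\Ext^\bullet(\cO,\cF)$ and~$\Ext^\bullet(\cS,\cF)$ just proved. The right-hand side is $\Bbbk$, $0$, $0$, $\Bbbk[-4]$, $0$ for $k=0,\dots,4$. This completes~(1) and~(3).
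\end{proof}

\subsection{Positive twists}

\begin{proposition}\label{prop:positive}
For $E,E'\in\{\cF,\cO,\cQ\}$ and all $k\ge0$ we have $\Ext^{>0}_X(E,E'(k))=0$.
\end{proposition}

\begin{proof}
Call an object \emph{positive} if it is an iterated extension of objects~$\cU^\lambda[i]$ with $\lambda$ dominant for~$G$ and~$i\ge0$. Twisting by~$\cO(1)$ preserves positivity. If $C$ is positive, then
\begin{equation}\label{eq:positive}
\HH^{>0}(C\otimes E')=0\qquad\text{for $E'\in\{\cF,\ \cO,\ \cO(-1),\ \cS^\vee,\ \cQ\}$.}
\end{equation}
For~$\cF$ this is Lemma~\ref{lem:split}. For the next three bundles it follows from~\eqref{eq:kempf}, since their weights pair to at least~$-1$ with all simple coroots. For~$\cQ$ it then follows from~\eqref{eq:Q}.

The bundle~$\cO$ is positive, and so is~$\cQ^\vee(1)$, whose factors are~$\cO$ and~$\cU^{\omega_2}$. The bundle $\cS_2^\vee(2)$ comes from a module over the Levi subgroup with the three dominant weights $2\omega_6>\omega_5>\omega_1$. So $\cS_2^\vee(2)[2]$ is positive by Lemma~\ref{lem:peel}, and $\cF^\vee(2)$ is positive by~\eqref{eq:Fdual}. The case $E=\cQ$, $k=0$ is contained in Proposition~\ref{prop:semi}(1). We are left with $E=\cF$ and~$k\in\{0,1\}$.

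\emph{The case $E'=\cO$.} For $k=0$ use~\eqref{eq:Fdual} and the acyclicity of~$\cS^\vee$ and~$\cS_2^\vee$. For $k=1$ apply~\eqref{eq:positive} to~$\cF^\vee(2)\otimes\cO(-1)$.

\emph{The case $E'=\cQ$.} By~\eqref{eq:Q} and the previous case, it suffices to show $\Ext^{>1}(\cF,\cS^\vee(k))=0$. For $k=0$ we have $\Ext^\bullet(\cF,\cS^\vee)=\HH^\bullet(N_1(1))[2]$, and Proposition~\ref{prop:radon}(4) applies. For $k=1$ apply $\Ext^\bullet(-,\cS)$ to~\eqref{eq:F}. The spaces $\Ext^\bullet(\cO,\cS)$ and~$\Ext^\bullet(\cS,\cS)$ sit in degree zero, and $\Ext^\bullet(\cS_2,\cS)=\HH^\bullet(N_0(1))=0$.

\emph{The case $E'=\cF$.} As $\cF$ is exceptional, we may take~$k=1$. By~\eqref{eq:Fdual} and Lemma~\ref{lem:split}, it suffices to show that
\[
\HH^i(X,\cS_2^\vee(1)\otimes\cF)=\HH^i(X',N_{-1}\otimes\Psi)
\]
vanishes for~$i>2$. Since $\Psi$ is acyclic, Proposition~\ref{prop:radon}(5) lets us replace~$N_{-1}$ by~$\cU^\lambda(-2)$ with~$\lambda\in\{\omega_1,\omega_5\}$. On~$X'$ the bundles $\cU^\lambda$ and~$\cU^\lambda(-1)$ have no higher cohomology. By~\eqref{eq:reflect} for~$\alpha_6=2\omega_6-\omega_5$, we have $\HH^i(\cU^\lambda(-2))=\HH^{i-1}(G/B,\cO(\lambda-\omega_5))$, which vanishes for $i>1$ by~\eqref{eq:kempf}. The claim now follows from~\eqref{eq:psi}.
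\end{proof}

\section{The coadjoint Grassmannian}\label{sec:f4}

Let $\bar G\subset G$ be the subgroup of type~$\mathrm F_4$ fixed by the pinned involution. The involution exchanges~$P_1$ and~$P_6$. Hence, as group schemes, $\bar G\cap P_1=\bar G\cap P_1\cap P_6=\bar P_4$. So $Y=\bar G/\bar P_4$ is a prime divisor in~$X$, and $\cO_X(1)$ restricts to the ample generator~$\cO_Y(1)$. Since $h^0(\cO_Y(1))=26<27$ and $\cO_X(1)$ generates~$\operatorname{Pic}X$, the divisor~$Y$ is a hyperplane section in every characteristic. The involution also exchanges~$V$ and~$V^\vee$, so these are isomorphic as $\bar G$-modules.

\subsection{Vector bundles on $Y$}
We keep the same letters for the restrictions of bundles from~$X$.

\begin{proposition}\label{prop:strong}
The collection~\eqref{eq:collection} on~$Y$ is exceptional and strong. Moreover, $\Ext^\bullet_Y(\cF(3),\cF)=\Bbbk[-4]$.
\end{proposition}

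\begin{proof}
For $E,E'\in\{\cF,\cO,\cQ\}$ and $k\in\bZ$, the equation of~$Y$ gives a triangle
\begin{equation}\label{eq:restrict}
\Ext^\bullet_X(E(k+1),E')\to\Ext^\bullet_X(E(k),E')\to\Ext^\bullet_Y(E(k),E').
\end{equation}
By Proposition~\ref{prop:semi}, the second arrow is an isomorphism for~$k=0$, and the last term vanishes for $1\le k\le10$ unless~$E=E'=\cF$. If $E=E'=\cF$, the last term is zero for~$k=1$ and is $\Bbbk[-4]$ for~$k=3$. For $k<0$ the first two terms sit in degree zero by Proposition~\ref{prop:positive}, so the last one vanishes in positive degrees.
\end{proof}

We use the standard coordinates for the weights of~$\bar G$:
\[
\bar\omega_1=(1;1,0,0),\quad\bar\omega_2=(2;1,1,0),\quad\bar\omega_3=\tfrac12(3;1,1,1),\quad\bar\omega_4=(1;0,0,0),
\]
so that $\bar\rho=\frac12(11;5,3,1)$. We say that the weight $\lambda=(s-\frac{11}2;\sigma)$ has \emph{level}~$s$ and \emph{type}~$\sigma$. The type is a weight of~$\mathrm B_3$, and when it is dominant we denote the bundle~$\cU^\lambda$ on~$Y$ by~$[\sigma]_s$. For example, $\cO(j)=[000]_{j+11/2}$. Every equivariant bundle on~$Y$ is filtered by level, and the graded \emph{pieces} come from modules over the Levi subgroup.

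We need the following two initial segments of the dominance order on types:
\begin{gather*}
000<100<110<\{111,\,200\}<210<211,\\
\ta=\tfrac12(1,1,1)<\tb=\tfrac12(3,1,1)<\tc=\tfrac12(3,3,1)<\td=\tfrac12(3,3,3).
\end{gather*}
The weights of~$\cS|_Y$ are $0$, $\frac12(1;\pm1,\pm1,\pm1)$ and~$\bar\omega_4$, see~\cite[Appendix~A]{BKS}. The nonzero weights of~$V$ are the short roots.

\subsection{Fullness}
Let $\cD\subset\Db(Y)$ be the subcategory generated by the twist of~\eqref{eq:collection} by~$\cO(-10)$. It is admissible by Proposition~\ref{prop:strong}. By~\eqref{eq:Q} and~\eqref{eq:F}, it contains
\[
\cO(j),\ \cS^\vee(j)\quad(-10\le j\le0),\qquad\cS_2(-10),\ \cS_2(-9).
\]

For $\mathrm F_4$ we have $\max_i|\bar\rho-\bar\omega_i|^2=29$. By Proposition~\ref{prop:generators}, to prove $\cD=\Db(Y)$ it suffices to show that $[\sigma]_s\in\cD$ whenever $s^2+|\sigma+\frac12(5,3,1)|^2\le29$. This inequality leaves the eleven types above, with~$|s|\le n(\sigma)$:
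\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccc}
\sigma&000&\ta&100&110&111&\tb&200&\tc&210&211&\td\\\hline
n(\sigma)&\frac92&3&\frac72&\frac52&\frac52&2&\frac52&1&\frac32&\frac12&0\\
m(\sigma)&\frac92&4&\frac92&\frac72&\frac72&3&\frac52&2&\frac32&\frac12&0
\end{array}
\]
We prove the statement for the larger bounds~$m(\sigma)$ in the last row.

\begin{proposition}\label{prop:full}
We have $[\sigma]_s\in\cD$ whenever~$|s|\le m(\sigma)$. Consequently, the collection~\eqref{eq:collection} is full.
\end{proposition}

\begin{proof}
We treat the types in the order of the table, with~$111$ and~$\tb$ taken together. Note that $\sigma'<\sigma$ implies~$m(\sigma')\ge m(\sigma)$.

Each step uses the following rule. Suppose that an equivariant bundle and all but one of its pieces lie in~$\cD$; then so does the remaining piece. Suppose further that this piece has level~$s$ and highest type~$\sigma$, occurring once, and that $[\sigma']_s\in\cD$ for all~$\sigma'<\sigma$. Then $[\sigma]_s\in\cD$, by~\eqref{eq:peel} and Lemma~\ref{lem:peel}. To see that the other pieces lie in~$\cD$, we also use Lemma~\ref{lem:peel}.

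The type~$000$ is given by the line bundles. The type~$\ta$ is given by the middle pieces of~$\cS^\vee(j)$ for~$-9\le j\le0$.

For the type~$100$, let~$-10\le j\le-1$. Write $V_{<0}$, $V_0$, $V_{>0}$ for the subquotients of~$V\otimes\cO$ determined by the sign of the first coordinate of the weights. Then $V_{>0}=\cS/\cO$. Since $V\cong V^\vee$ as $\bar G$-modules, $V_{<0}$ is the kernel of~$\cS^\vee\to\cO$. So $V_{<0}(j)$ and~$V_{>0}(j)$ lie in~$\cD$, and hence so does~$V_0(j)$. This gives $[100]_s$ for~$|s|\le\frac92$.

For the other types we tensor with the modules~$\bar V_i=\nabla_{\bar G}(\bar\omega_i)$, which preserves~$\cD$. The weights of $\bar V_4,\bar V_1,\bar V_3,\bar V_2$ have squared length at most $1,2,3,6$, respectively. This gives the following upper bounds for the types occurring at each level; no other levels occur.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cl|ccccc|c}
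&\text{bundle}&s&s\pm\frac12&s\pm1&s\pm\frac32&s\pm2&\text{used for }|s|\le\\\hline
(1)&\bar V_1\otimes[000]_s&110&\ta&100&&&7/2\\
(2)&\bar V_4\otimes[\ta]_s&\tb&111&\ta&&&3\\
(3)&\bar V_3\otimes[000]_s&111&\tb&110&\ta&&5/2\\
(4)&\bar V_4\otimes[100]_s&200&\tb&100&&&5/2\\
(5)&\bar V_1\otimes[\ta]_s&\tc&111&\tb&&&2\\
(6)&\bar V_1\otimes[100]_s&210&\tb&200&&&3/2\\
(7)&\bar V_2\otimes[000]_s&211&\tc&210&\tb&110&1/2\\
(8)&\bar V_3\otimes[\ta]_s&\td&211&\tc&111&&0
\end{array}
\]
The types listed at level~$s$, and those at levels~$s\pm\frac12$ in rows~(2) and~(3), come from extremal weights of~$\bar V_i$. So they occur exactly once.

Row~(1) gives the type~$110$. Next, the five pieces of~$\cS_2(j)$ have highest types $000$, $\ta$, $111$, $\ta$, $000$. The middle one has level~$j+\frac{13}2$ and contains the type~$111$ once. Taking $j=-10$ and~$j=-9$, we obtain the first and third terms of the sequence
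\[
[111]_{-7/2},\ [\tb]_{-3},\ [111]_{-5/2},\ [\tb]_{-2},\ \dots,\ [\tb]_3,\ [111]_{7/2}.
\]
By rows~(2) and~(3), if two out of three consecutive terms lie in~$\cD$, then so does the remaining one. Hence the whole sequence lies in~$\cD$. Rows~(4) to~(8), in this order, now give the types $200$, $\tc$, $210$, $211$ and~$\td$. In each of them, the entries at levels other than~$s$ are within the bounds already established.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:residual}}\label{ss:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Over an algebraically closed field, the theorem is the combination of Propositions~\ref{prop:strong} and~\ref{prop:full}.

The groups, the embedding~$Y\subset X$, the modules~$V$ and~$W$, and the bundles~$\cS$ and~$\cS_2$ are defined over~$\bZ$, compatibly with base change. The sequences~\eqref{eq:Q} and~\eqref{eq:F} are exact on every geometric fibre, so the same holds for~$\cQ$ and~$\cF$. We thus have equivariant bundles $E_1,\dots,E_{24}$ on~$Y_\bZ$.

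Each $\operatorname{RHom}(E_i,E_j)$ is a perfect complex over~$\bZ$ whose fibres sit in degree zero. It is therefore a free module, which is zero for~$i>j$ and is generated by the identity for~$i=j$. By base change, the collection is exceptional and strong over~$A$. Suppose that $C\in\Db(Y_A)$ is right orthogonal to all~$E_i$. Its derived restriction to any geometric fibre is then orthogonal to a full collection, and so vanishes. By Nakayama's lemma~$C=0$, which proves fullness.

Finally, equivariant bundles descend to the twist of~$Y$ by a $\bar G$-torsor over a field. Being a full strong exceptional collection can be checked over the algebraic closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residual}]
Let $\cR$ be the residual category. Twisting by~$\cO(1)$ and then mutating to the left through~$\cB$ defines an autoequivalence~$\tau$ of~$\cR$; this is~\cite[Theorem~2.8]{KS}, whose proof is formal and works over any field. We have $\cF\in\cR$, and we put~$R_j=\tau^j(\cF)$. This is the left mutation of~$\cF(j)$ through~$\langle\cB,\dots,\cB(j-1)\rangle$.

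By Theorem~\ref{thm:main}, $(R_0,R_1)$ is a full exceptional pair in~$\cR$, and hence so is every pair~$(R_j,R_{j+1})$. Therefore the Serre functor of~$\cR$ takes~$R_3$ to a shift of~$R_1$. Up to shift, we obtain
\[
\Ext^\bullet(R_0,R_1)^\vee\cong\Ext^\bullet(R_3,R_0)\cong\Ext^\bullet_Y(\cF(3),\cF).
\]
This space is one-dimensional by Proposition~\ref{prop:strong}, so~$\cR\cong\Db(\mathrm A_2)$.
\end{proof}

\appendix
\section{Computations on the quadric}\label{app}

We prove Proposition~\ref{prop:radon}. A fibre~$Q$ of~$q$ is homogeneous under the subgroup of type~$\mathrm D_5$ with simple roots~$\alpha_1,\dots,\alpha_5$. In the standard coordinates for~$\mathrm D_5$, the weights $\omega_1,\omega_5,\omega_6$ restrict to $(1;0,0,0,0)$, $\frac12(1;1,1,1,1)$, $0$. The half-sum of positive roots is $\rho_5=(4;3,2,1,0)$, with~$|\rho_5|^2=30$. Let $\delta$ be the linear form on weights that vanishes on~$\alpha_1,\dots,\alpha_5$ and has~$\delta(\omega_6)=1$. Then $\delta(\omega_1)=\frac12$ and~$\delta(\omega_5)=\frac54$.

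The bundle $p^*\cS^\vee$ has three factors, of ranks $1,8,1$, with highest weights
\[
-\omega_6,\qquad\omega_5-\omega_6-\omega_1,\qquad\omega_6-\omega_1.
\]
Write $\cS_1=\cS$. For $n=1,2$, it follows that $p^*(\cS_n^\vee(-j))$ has a filtration with pieces indexed by $t=0,\frac12,\dots,n$. The weights of the $t$-th piece have first coordinate~$-j-t$ and $\delta=-n-\frac j2+\frac{3t}2$. The ranks of the pieces are $1,8,1$ for~$n=1$, and $1,8,36,8,1$ for~$n=2$.

\subsection{Pieces of rank $1$ and $8$}
A piece of rank~$1$ restricts to~$\cO_Q(-j-t)$, so it is acyclic for~$1\le j+t\le7$. A piece of rank~$8$ comes from a minuscule module, whose highest weight plus~$\rho_5$ is
\[
\bigl(4-j-t;\ \tfrac72,\tfrac52,\tfrac32,\tfrac12\bigr).
\]
It is acyclic on~$Q$ for $j+t=\frac12$, because the first two coordinates agree. It is acyclic for $\frac32\le j+t\le\frac{13}2$ by Lemma~\ref{lem:reflect}(2), because the squared length is at most~$21+\frac{25}4<30$.

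This proves~(1) and~(2), except for the formula for~$\sfR'\cS$. The three pieces of~$p^*\cS$ have highest weights $\omega_1-\omega_6$, $\omega_5-\omega_6$ and~$\omega_6$. Their direct images are irreducible bundles of ranks $10,16,1$, the same as the factors of~$V\otimes\cO_{X'}$. The surjection $V\otimes\cO_I\to p^*\cS$ is surjective on each graded piece for~$\delta$. So its adjoint $V\otimes\cO_{X'}\to\sfR'\cS$ is nonzero on each factor, and is an isomorphism.

For $n=2$ and $-1\le j\le5$, the pieces of rank~$1$ and~$8$ contribute only $\cO(-2)$ to~$N_0$, and $\cU^{\omega_1}(-2)$ and~$\cU^{\omega_5}(-2)$ to~$N_{-1}$.

\subsection{The piece of rank $36$}
Call this piece~$\cN_j$. It comes from a $\mathrm D_4$-module with dominant weights $0<(1,1,0,0)<(1,1,1,1)$, the last occurring once. By Lemma~\ref{lem:peel}, its cohomology on~$Q$ is controlled by three line bundles, whose weights plus~$\rho_5$ are
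\[
\nu_0=(3-j;3,2,1,0),\qquad\nu_1=(3-j;4,3,1,0),\qquad\nu_2=(3-j;4,3,2,1).
\]
We claim that for $-1\le j\le3$ these line bundles are acyclic, with three exceptions:
\[
\nu_0\text{ for }j=-1,\qquad\nu_1\text{ for }j=1,\qquad\nu_2\text{ for }j=3.
\]
The exceptions are Weyl conjugate to~$\rho_5$, and by Lemma~\ref{lem:reflect}(2) their cohomology is $\Bbbk$, $\Bbbk[-2]$ and~$\Bbbk[-4]$, respectively.

To prove the claim, note that for $j=-1$ the first two coordinates of~$\nu_1$ and of~$\nu_2$ agree. The squared length is less than~$30$ for~$\nu_0$ when~$0\le j\le3$, and for~$\nu_1$ when~$j=2,3$. In the remaining four cases the vector begins with
\[
(3,4,3),\qquad(2,4,3,2),\qquad\text{or}\qquad(1,4,3,2,1).
\]
As weights of the Levi subgroups of types $\mathrm A_2$, $\mathrm A_3$, $\mathrm A_4$, these have squared lengths $\frac23$, $\frac{11}4$, $\frac{34}5$. The corresponding values of~$|\rho|^2$ are $2$, $5$, $10$. So Lemma~\ref{lem:reflect}(2) gives acyclicity already on the flag varieties of these subgroups.

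It follows that $q_*\cN_0=q_*\cN_2=0$, and that $q_*\cN_3$ is a line bundle in degree~$4$. For $j=\pm1$, the cohomology of~$\cN_j|_Q$ has only trivial composition factors over~$\mathrm D_5$. These conclusions depend only on the weights of~$\cN_j$. The Serre dual of~$\cN_j|_Q$ has the same weights as~$\cN_{6-j}|_Q$. Hence $q_*\cN_4=0$, and the cohomology for $j=5$ also has only trivial factors. Since $\delta=-\frac{j+1}2$ on~$\cN_j$, for $j=-1,1,3,5$ the cohomology sheaves of~$q_*\cN_j$ are sums of copies of~$\cO(-\frac{j+1}2)$.

It remains to bound the degrees for~$j=1$. Let $K$ and~$C$ be the kernel and cokernel of the morphism~\eqref{eq:peel} for the top weight of~$\cN_1$. The target of this morphism is acyclic on~$Q$. Applying~\eqref{eq:peel} again, we see that $K$ and~$C$ have cohomology only in degree~$2$, where it is given by their $(1,1,0,0)$-weight spaces. Thus $\cN_1|_Q$ has cohomology only in degrees~$2$ and~$3$, and
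\begin{equation}\label{eq:h2}
\HH^2(Q,\cN_1)\cong K_{(1,1,0,0)}.
\end{equation}
This completes the proof of Proposition~\ref{prop:radon}.\qed

\begin{remark}\label{rem:two}
Suppose that $\operatorname{char}\Bbbk=2$. Under the inclusion $\cS_2^\vee\subset\cS^\vee\otimes\cS^\vee$, the highest vector of~$\cN_1$ is~$v\otimes v$, with $v$ a highest vector of the piece of rank~$8$. Let $f$ be the lowering operator of the root~$(0,0,1,1)$. Then $f(v\otimes v)=fv\otimes v+v\otimes fv$ is nonzero. On the other hand, $f$ kills the highest vector of~$\nabla(1,1,1,1)$, since the highest weight pairs to~$2$ with this coroot. So the space~\eqref{eq:h2} is nonzero. As $N_2=0$, the triangle~\eqref{eq:restrict} gives
\[
\Ext^2_Y(\cS_2(1),\cS)\cong\Ext^2_Y(\cS(2),\cS_2^\vee(2))\cong\HH^2(X',N_1(1))\ne0.
\]
The collection of~\cite{BKS} is $(\cO,\cS,\cS_2;\ \cO(1),\cS(1),\cS_2(1);\ \cO(2),\cS(2);\ \dots)$. In characteristic~$2$ it is therefore not exceptional, and this remains so if $\cS_2$ is replaced by the bundle~$\cS_2^\vee(2)$ associated with the Weyl module.
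\end{remark}

\end{document}
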